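\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\zf}{\mathfrak{z}}
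\newcommand{\Lc}{\mathcal{L}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\e}{\epsilon}
\def\1{{\bf1}}

\title[Vanishing at infinity]
{Vanishing at infinity on arbitrary unimodular homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unimodular homogeneous space $Z=G/H$ has the property VAI when the
smooth vectors of $L^p(Z)$ tend to zero at infinity. We give a necessary
and sufficient condition for VAI, valid for every Lie group $G$ and every
closed subgroup $H$. It comes from a formula for the volume of balls
in~$Z$, which is exact up to constants independent of $H$. For algebraic
$G$ and $H$ the condition is that one orbit in $\bigwedge\gf^*$ stays away
from zero. For reductive $G$ we express it in terms of the structure
of~$H$, and find that all spaces of reductive type have VAI. For solvable
$G$ and connected $H$ it can be a Diophantine condition.
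\end{abstract}

\maketitle

\section{Introduction}

A function on $\R^n$ which lies in $L^p$ together with all its derivatives
tends to zero at infinity. In harmonic analysis one would like to use the
same principle on a homogeneous space, in order to pass from
integrability of a generalized matrix coefficient to pointwise decay. The
principle is not always valid there, and the purpose of this paper is to
determine when it is.

Let $G$ be a real Lie group and $H$ a closed subgroup, with Lie algebras
$\gf$ and $\hf$. We suppose that $Z=G/H$ is unimodular, fix an invariant
measure $\vol_Z$, and write $z_0$ for the base point. The smooth vectors
for the action of $G$ on $L^p(Z)$ form the space $L^p(Z)^\infty$. Its
elements are the smooth functions $f$ with $uf\in L^p(Z)$ for every $u$ in
the enveloping algebra $\mathcal U(\gf)$ (see \cite{Poul}). The following
notion is from \cite{KS} and \cite{KSS}.

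\begin{definition}
The space $Z$ has {\it VAI} if every $f\in L^p(Z)^\infty$ vanishes at
infinity, for each $1\le p<\infty$.
\end{definition}

Unimodular groups have VAI by \cite{Poul}, and reductive symmetric spaces
by \cite{KS}. The most general result known to us is due to Kr\"otz, Sayag
and Schlichtkrull (\cite{KSS}, see also \cite{KS2}, Sect.~4): if $G$ is
real reductive and $H$ is connected with algebraic Lie algebra, then VAI
holds exactly when $\hf$ is reductive in $\gf$. They ask whether spaces of
reductive type have VAI in the absence of algebraicity, and they propose a
criterion for algebraic groups $G$ which are not reductive. The case of
disconnected $H$ is raised in their earlier preprint \cite{KSS0}.

We shall remove all three assumptions. The answer is phrased in terms of
certain vectors in $\bigwedge\gf^*$. On this space $G$ acts through the
coadjoint representation, and we fix a norm by choosing an inner product
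on~$\gf$. Let $\omega_Z\in\bigwedge^{\dim Z}\gf^*$ be the pull-back of the
volume element of $T_{z_0}Z=\gf/\hf$, and let $H^0$ be the identity
component of $H$.

\begin{definition}\label{def L}
We denote by $\Lc$ the set of analytic subgroups $L\subset G$ such that
$H^0$ is a normal subgroup of $L$, the group $L/H^0$ is nilpotent, and
$L/(L\cap H)$ is compact. For $L\in\Lc$ we define by contraction
$$\omega_L=\iota(X_1\wedge\dots\wedge X_m)\,\omega_Z .$$
Here $X_1,\dots,X_m$ represent a basis of $\lf/\hf$ which has volume one
for the $L$-invariant probability measure on the nilmanifold
$L/(L\cap H)$.
\end{definition}

These vectors are determined up to sign. Note that $H^0\in\Lc$ and
$\omega_{H^0}=\omega_Z$. A compact symmetric neighborhood of $\1$ in $G$
is called a {\it ball}. Here is our main result.

\begin{theorem}\label{main}
Let $G$ be a Lie group and $B\subset G$ a ball. There exists $C>0$ such
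that for every closed subgroup $H$ with $Z=G/H$ unimodular,
\begin{equation}\label{formula}
C^{-1}\inf_{L\in\Lc}\|g\cdot\omega_L\|\le \vol_Z(Bg\cdot z_0)\le
C\inf_{L\in\Lc}\|g\cdot\omega_L\|\qquad(g\in G).
\end{equation}
The space $Z$ has {\rm VAI} if and only if $0$ is not in the closure of
$\bigcup_{L\in\Lc}G\cdot\omega_L$.
\end{theorem}

Matching upper and lower volume bounds were obtained for real spherical
spaces in \cite{KKSS}. For a lattice $H$ in $G=\R^n$, formula
(\ref{formula}) amounts to the classical comparison between the number of
lattice points in a ball and the covolumes of sublattices (see \cite{Sch},
\cite{EMM}). That comparison is the model for Definition \ref{def L}.

In two important cases the criterion simplifies. We call the pair $(G,H)$
{\it algebraic} if $G$ and $H$ are open in the groups of real points of
linear algebraic groups $\mathbf G\supset\mathbf H$ over $\R$. Neither
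group is required to be reductive.

\begin{theorem}\label{thm alg}
Let $(G,H)$ be algebraic and $Z$ unimodular. Then $\vol_Z(Bg\cdot z_0)$ is
bounded above and below by positive multiples of $\|g\cdot\omega_Z\|$, and
$Z$ has {\rm VAI} if and only if $0\notin\overline{G\cdot\omega_Z}$.
\end{theorem}

The criterion proposed for this case in the final remarks of \cite{KSS}
is that the nilradical of $H$ lie in that of $G$. It turns out to be
neither sufficient nor necessary (Examples \ref{ex1} and \ref{ex2}).

\begin{theorem}\label{thm red}
Let $G$ be a connected real reductive group and $H$ a closed subgroup with
$Z=G/H$ unimodular.
\begin{enumerate}
\item $Z$ has {\rm VAI} if and only if $Z$ has no short loops and no
non-zero ideal of $\hf$ consists of nilpotent elements of $\gf$.
\item Suppose $H$ has finitely many components. Then $Z$ has {\rm VAI} if
and only if $\hf$ is a reductive Lie algebra whose center contains no
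element $E+N$ with $E\in\gf$ elliptic, $0\ne N\in\gf$ nilpotent and
$[E,N]=0$.
\end{enumerate}
\end{theorem}

Here $N$ is {\it nilpotent} if $N\in[\gf,\gf]$ and $\ad N$ is nilpotent,
and $E$ is {\it elliptic} if $\exp(\R E)$ is relatively compact. The
remaining term is defined for any Lie group as follows.

\begin{definition}\label{def loops}
For $X\in\gf$ let $\rho(X)=\inf_{g\in G}\|\Ad(g)X\|$. We say that $G/H$
has {\it no short loops} if there exists $\delta>0$ such that
$\exp X\in H$ and $\rho(X)<\delta$ imply $X\in\hf$.
\end{definition}

If $Z$ is of reductive type in the sense of \cite{KSS}, then $H$ is
connected, $\hf$ is reductive, and its center consists of semisimple
elements. Hence $Z$ has VAI, which answers the question of \cite{KSS}. The
converse implication, on the other hand, does need algebraicity, contrary
to what is stated there (see Remark \ref{correction}).

Our last result shows that the infinite family $\Lc$ plays a real role
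even when $H$ is connected. Recall that $\alpha\in\R$ is {\it badly
approximable} if $q|q\alpha-m|$ has a positive lower bound over the
integers $q\ge1$ and $m$.

\begin{theorem}\label{thm dioph}
There exist a connected solvable Lie group $G$, a subspace
$\hf'\subset\gf$ and elements $Y',Y''\in\gf$ with the following property.
For every real $\alpha\neq0$ the space $\hf'+\R(Y'+\alpha Y'')$ is the Lie
algebra of a closed connected subgroup $H_\alpha$ with $G/H_\alpha$
unimodular, and $G/H_\alpha$ has {\rm VAI} if and only if $\alpha$ is badly
approximable.
\end{theorem}

As in \cite{KSS}, Bernstein's invariant Sobolev lemma converts VAI into a
question about volumes (Section \ref{S:weight}). The volume of
$B\cdot z_0$ is inversely proportional to the Haar measure of $H\cap B$,
up to constants. In Section \ref{S:small} we describe this intersection,
for small $B$ and uniformly in $H$, by a variant of the Zassenhaus lemma.
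Theorem \ref{main} follows in Section \ref{S:volume}, and the other three
theorems are derived in Sections \ref{S:alg}--\ref{S:dioph}.

\section{Notation}

Lie groups have at most countably many components, and their Lie algebras
are denoted by the corresponding German letters. Analytic subgroups need
not be closed, and they carry their own Lie group topology. We put
$n=\dim G$. For positive functions, $F_1\gtrsim F_2$ means $F_1\ge cF_2$
with a constant $c>0$, and $F_1\asymp F_2$ means that also
$F_2\gtrsim F_1$.

The inner product on $\gf$ induces inner products on subspaces, quotients,
duals and exterior powers. For a Lie subgroup $M\subset G$ we let $\mu_M$
be the left Haar measure whose density at $\1$ is the Euclidean one
of~$\mf$, and we put
$$B^M_s=\exp\{X\in\mf\mid\|X\|\le s\},\qquad B_s=B_s^G .$$

After left translation, the differential of $\exp$ at $X$ is
$\beta(X)=(1-e^{-\ad X})/\ad X$. We fix $r>0$ such that $\exp$ is a
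diffeomorphism on a neighborhood of $\{\|X\|\le r\}$, and such that
$\|\ad X\|\le\frac13$ for $\|X\|\le r$. For these $X$ we have
$\|\beta(X)-1\|\le\frac12$. Hence there are $c_1,c_2>0$ with
\begin{equation}\label{uniform}
c_1\le\mu_M(B_r^M)\le c_2
\end{equation}
for all Lie subgroups $M$. Furthermore
\begin{equation}\label{log}
\ad X=\log\Ad(\exp X),
\end{equation}
where the logarithm is given by its power series. By conjugation,
(\ref{log}) also holds whenever $\rho(X)<r$.

Let $\Omega\in\bigwedge^n\gf^*$ be a unit vector. Then
\begin{equation}\label{hodge}
\|g\cdot\iota(v)\Omega\|=|\det\Ad(g)|^{-1}\,\|g\cdot v\|
\qquad(v\in\textstyle\bigwedge\gf,\ g\in G).
\end{equation}
We define $v_H$ by $\omega_Z=\iota(v_H)\Omega$. This vector spans the line
$\bigwedge^{\dim\hf}\hf$. Since the measure on $Z$ is invariant, $H$ fixes
$\omega_Z$ up to sign.

\section{VAI and the volume function}\label{S:weight}

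Fix a ball $B$ and put $\vv(z)=\vol_Z(Bz)$. If $B$ is covered by $k$ left
translates of another ball $B'$, then $\vol_Z(Bz)\le k\vol_Z(B'z)$. Thus a
change of ball alters $\vv$ only by factors which are bounded
independently of $H$ and $z$.

The contents of this section are essentially known. We include the
arguments because our $G$ need not be unimodular. The first is Bernstein's
lemma \cite{B}, with the proof given in \cite{KS2}, Sect.~4.

\begin{lemma}\label{sobolev}
Let $1\le p<\infty$. There exist $C>0$ and a finite set
$U\subset\mathcal U(\gf)$ such that
$$|f(z)|^p\le \frac C{\vv(z)}\sum_{u\in U}\int_{B^3z}|uf|^p
\qquad(f\in C^\infty(Z),\ z\in Z).$$
\end{lemma}

\begin{proof}
Let $dx$ be a right Haar measure on $G$. The local Sobolev inequality for
the function $x\mapsto f(xz)$ bounds $|f(z)|^p$ by a fixed multiple of
$\int_B\phi(xz)\,dx$, where $\phi=\sum_{u\in U}|uf|^p$ for a suitable $U$.
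For each $y\in Bz$ this integral is at most $\int_{B^2}\phi(xy)\,dx$. Now
average over $y\in Bz$ and use the invariance of $\vol_Z$.
\end{proof}

\begin{prop}\label{VAI vol}
$Z$ has {\rm VAI} if and only if $\inf_Z\vv>0$. If $\inf_Z\vv=0$, there is
an unbounded function which lies in $L^p(Z)^\infty$ for all
$1\le p<\infty$.
\end{prop}

\begin{proof}
For $f\in L^p(Z)^\infty$ the integrals in Lemma \ref{sobolev} tend to zero
as $z\to\infty$. Hence $\inf\vv>0$ implies VAI.

For the converse we smoothen a step function, as in \cite{KSS0},
Sect.~4.1. Choose $z_k$ with $\vv(z_k)\le2^{-k}$, and let $\chi_k$ be the
characteristic function of $Bz_k$. Then $\chi=\sum_kk\chi_k$ lies in
$L^p(Z)$ for all $p<\infty$. Let $\psi\in C_c^\infty(G)$ be non-negative,
supported in $B$ and of integral one. Then $f=\psi*\chi$ is a smooth
vector, and $f(z_k)\ge k(\psi*\chi_k)(z_k)=k$.
\end{proof}

\section{Small elements of a closed subgroup}\label{S:small}

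By the lemma of Zassenhaus and Kazhdan--Margulis (see \cite{Rag},
Thm.~8.16), the small elements of a discrete subgroup lie in a connected
nilpotent group. The reason is that commutators of small elements are
still smaller. We shall use the same idea modulo $\hf$. The next lemma
allows us to do so with constants which do not depend on $\hf$.

\begin{lemma}\label{commutator}
There exists $0<\e_0<r$ with the following property. For all $X,Y\in\gf$
of norm at most $\e_0$ there is a linear map $T:\gf\to\gf$ with
$\|T-1\|\le\frac12$ and
$$\exp(X)\exp(Y)\exp(-X)\exp(-Y)=\exp(T[X,Y]),$$
such that $T$ preserves every subspace which is stable under $\ad X$ and
$\ad Y$.
\end{lemma}

\begin{proof}
For small $X,Y$ and $0\le t\le1$ we can write
$$\gamma(t):=\exp(te^{\ad X}Y)\exp(-tY)=\exp c(t),\qquad\|c(t)\|<r .$$
Computing $\gamma(t)^{-1}\gamma'(t)$ from both expressions gives
$$\beta(c(t))c'(t)=e^{t\ad Y}(e^{\ad X}Y-Y)=e^{t\ad Y}\beta(-X)[X,Y].$$
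As $c(0)=0$, we obtain $c(1)=T[X,Y]$ with
$$T=\int_0^1\beta(c(t))^{-1}e^{t\ad Y}\beta(-X)\,dt .$$
Clearly $T\to1$ as $X,Y\to0$. A subspace which is stable under $\ad X$ and
$\ad Y$ is stable under $\Ad(\gamma(t))$, hence under $\ad c(t)$ by
(\ref{log}), and hence under $T$.
\end{proof}

The Campbell--Hausdorff series of elements of a subalgebra stays in that
subalgebra. After decreasing $\e_0$ we may therefore assume that
\begin{equation}\label{BCH}
(B^M_{\e_0})^{n+1}\subset B_r^M
\end{equation}
for all Lie subgroups $M$.

\begin{prop}\label{zass}
Let $H\subset G$ be a closed subgroup and $0<\e\le\e_0$. Put
$$\Lambda=\{X\in\gf\mid\|X\|\le\e,\ \exp X\in H\}.$$
The linear span $\lf$ of $\Lambda$ is a subalgebra. Its analytic subgroup
$L=L(H,\e)$ belongs to $\Lc$, and
\begin{equation}\label{diam}
H\cap B_\e\subset B_\e^L,\qquad L\cdot z_0=(B_\e^L)^n\cdot z_0 .
\end{equation}
\end{prop}

\begin{proof}
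The first part of (\ref{diam}) and the inclusion $\hf\subset\lf$ are
clear. By (\ref{log}) the elements of $\Lambda$ normalize $\hf$.

Let $d(Y)$ be the distance from $Y$ to $\hf$. We claim that $d$ has a
positive lower bound on $\Lambda\setminus\hf$. Otherwise some sequence
$W_k\in\Lambda\setminus\hf$ converges to an element $W\in\hf$. Since $H$ is
closed and $\beta(W)$ is invertible, $\exp$ maps neighborhoods of $W$ in
$\hf$ to neighborhoods of $\exp W$ in $H$. As $\exp$ is injective on
$\{\|X\|\le r\}$, it follows that $W_k\in\hf$ for large $k$, a
contradiction.

Let $X,Y\in\Lambda$, and put $c(X,Y)=T[X,Y]$ with $T$ from Lemma
\ref{commutator}. The operator $T\circ\ad X$ has norm at most
$\frac32\cdot\frac13$ and preserves $\hf$. Since $\exp c(X,Y)\in H$, we
conclude that
\begin{equation}\label{contract}
c(X,Y)\in\Lambda,\qquad d(c(X,Y))\le\tfrac12d(Y).
\end{equation}

We now construct $Y_1,\dots,Y_m\in\Lambda$, with $m\le n$, such that the
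spaces $\lf_j=\hf+\R Y_1+\dots+\R Y_j$ satisfy $\lf_m=\lf$ and
\begin{equation}\label{flag}
[\lf,\lf_j]\subset\lf_{j-1}\qquad(1\le j\le m).
\end{equation}
Suppose that $\lf_{j-1}\ne\lf$ has been found and is stable under
$\ad\lf$, as is the case for $\lf_0=\hf$. By the claim we can choose
$Y_j\in\Lambda\setminus\lf_{j-1}$ with
$$d(Y_j)<2\inf\{d(Y)\mid Y\in\Lambda\setminus\lf_{j-1}\}.$$
For $X\in\Lambda$ we then have $c(X,Y_j)\in\lf_{j-1}$ by (\ref{contract}).
The corresponding operator $T$ is invertible and preserves $\lf_{j-1}$,
so that $[X,Y_j]\in\lf_{j-1}$. This gives (\ref{flag}) and completes the
inductive step.

It follows that $\lf$ is a subalgebra and that $\lf/\hf$ is nilpotent. The
analytic subgroups $L_j$ of the $\lf_j$ are normal in $L$, and
$L_j=\exp(\R Y_j)L_{j-1}$. The element $\exp Y_j$ normalizes $L_{j-1}$ and
fixes $z_0$, and thus it preserves $L_{j-1}\cdot z_0$. Hence
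$L_j\cdot z_0=\exp([0,1]Y_j)L_{j-1}\cdot z_0$, and
$$L\cdot z_0=\exp([0,1]Y_m)\cdots\exp([0,1]Y_1)\cdot z_0 .$$
This shows that $L/(L\cap H)$ is compact and proves (\ref{diam}).
\end{proof}

\section{Two-sided bound of the volume function}\label{S:volume}

Let $M=G$ or $M\in\Lc$. Then $M\cap H$ is open in $H$, and
$M\cdot z_0=M/(M\cap H)$ carries an $M$-invariant measure. For $M\in\Lc$
this is because it is a quotient of the nilpotent group $M/H^0$ by a
discrete subgroup. Let $\nu_M$ be the invariant measure whose density at
$z_0$ is the Euclidean one of $\mf/\hf$. The vectors $X_i$ of Definition
\ref{def L} span a parallelepiped of Euclidean volume $\nu_L(L\cdot z_0)$
in $\lf/\hf$. Therefore
\begin{equation}\label{norms}
\vol_Z=\|\omega_Z\|\,\nu_G,\qquad
\|\omega_L\|=\|\omega_Z\|\,\nu_L(L\cdot z_0).
\end{equation}
The first of the following inequalities is also used in \cite{KKSS},
Sect.~4.

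\begin{lemma}
For compact sets $D\subset M$ and $E\subset M\cap H$,
\begin{align}
\nu_M(D\cdot z_0)\,\mu_H(E)&\le\mu_M(DE),\label{ineq1}\\
\nu_M(D\cdot z_0)\,\mu_H(H\cap D^{-1}D)&\ge\mu_M(D).\label{ineq2}
\end{align}
\end{lemma}

\begin{proof}
With our normalizations, a compact set $A\subset M$ has measure
$$\mu_M(A)=\int_{M\cdot z_0}\mu_H(H\cap x^{-1}A)\,d\nu_M(x\cdot z_0).$$
For $A=DE$ and $A=D$ the integrand vanishes outside $D\cdot z_0$. For
$x\in D$ we have $x^{-1}DE\supset E$ and $x^{-1}D\subset D^{-1}D$.
\end{proof}

\begin{prop}\label{base point}
Let $0<\e\le\e_0$. There exist $C,c_\e>0$, independent of $H$, such that
\begin{enumerate}
\item $\vv(z_0)\le C\|\omega_L\|$ for all $L\in\Lc$,
\item $\vv(z_0)\ge c_\e\|\omega_L\|$ for $L=L(H,\e)$.
\end{enumerate}
\end{prop}

\begin{proof}
By scaling the measure we may assume $\|\omega_Z\|=1$. In each part we are
free to choose the ball.

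(1) Let $E=H\cap B_r^2$, a set of positive $\mu_H$-measure. We apply
(\ref{ineq1}) with $M=G$ and $D=B_r$, and (\ref{ineq2}) with $M=L$ and
$D=B_r^L$. In view of (\ref{norms}) and (\ref{uniform}) this gives
$$\vol_Z(B_r\cdot z_0)\,\mu_H(E)\le\mu_G(B_r^3),\qquad
\|\omega_L\|\,\mu_H(E)\ge c_1 .$$
Hence $\vol_Z(B_r\cdot z_0)\le c_1^{-1}\mu_G(B_r^3)\|\omega_L\|$.

(2) Let $E=H\cap B_\e$. We apply (\ref{ineq1}) with $M=L$ and
$D=(B_\e^L)^n$. By (\ref{diam}), (\ref{BCH}) and (\ref{uniform}),
$$\|\omega_L\|\,\mu_H(E)\le\mu_L\big((B_\e^L)^{n+1}\big)\le c_2 .$$
Let $B'$ be a ball with $B'B'\subset B_\e$. Then (\ref{ineq2}) for $M=G$
gives $\vol_Z(B'\cdot z_0)\mu_H(E)\ge\mu_G(B')$. Hence
$\vol_Z(B'\cdot z_0)\ge c_2^{-1}\mu_G(B')\|\omega_L\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{base point} with $\e=\e_0$ gives (\ref{formula}) for
$g=\1$. If we take $g\cdot z_0$ as the base point of $Z$, then $H$ is
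replaced by $gHg^{-1}$, each $L\in\Lc$ by $gLg^{-1}$, and $\omega_L$ by
$g\cdot\omega_L$. Since the constants do not depend on $H$, we obtain
(\ref{formula}) for all $g$. The criterion for VAI now follows from
Proposition \ref{VAI vol}.
\end{proof}

\section{Algebraic spaces have no short loops}\label{S:alg}

We first determine when the single vector $\omega_Z$ suffices in
(\ref{formula}).

\begin{lemma}\label{loop}
Let $X\in\gf\setminus\hf$ with $\exp X\in H$ and $\rho(X)<r$. Then
$\exp(\R X)$ fixes $\omega_Z$, and with $C$ from Theorem \ref{main},
$$\vv(g\cdot z_0)\le C\,\|\Ad(g)X\|\,\|g\cdot\omega_Z\|\qquad(g\in G).$$
\end{lemma}

\begin{proof}
By (\ref{log}), $X$ normalizes $\hf$. Hence
$\exp(tX)\cdot\omega_Z=e^{\lambda t}\omega_Z$ for some $\lambda\in\R$, and
$\lambda=0$ because $\exp X\in H$. The group $L=\exp(\R X)H^0$ belongs to
$\Lc$. Its orbit is the closed curve $t\mapsto\exp(tX)\cdot z_0$, whose
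least period is $1/k$ for a positive integer $k$. Thus
$\omega_L=\pm k^{-1}\iota(X)\omega_Z$, and the estimate follows from
(\ref{formula}).
\end{proof}

\begin{prop}\label{one vector}
We have $\vv(g\cdot z_0)\asymp\|g\cdot\omega_Z\|$ on $G$ if and only if $Z$
has no short loops.
\end{prop}

\begin{proof}
The implication `only if' follows from Lemma \ref{loop}. Conversely, let
$\delta$ be as in Definition \ref{def loops} and let
$0<\e<\min(\delta,\e_0)$. Then $L(gHg^{-1},\e)=gH^0g^{-1}$ for all $g$, and
we apply Proposition \ref{base point} at the base point $g\cdot z_0$.
\end{proof}

\begin{lemma}\label{line}
If $H$ is open in the stabilizer of a line in a finite dimensional
representation $\pi$ of $G$, then $G/H$ has no short loops.
\end{lemma}

\begin{proof}
If $\rho(X)$ is small enough, then $d\pi(X)=\log\pi(\exp X)$ as in
(\ref{log}). If moreover $\exp X\in H$, then $d\pi(X)$ preserves the line,
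and so $X\in\hf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm alg}]
By Chevalley's theorem (\cite{Bo}, Thm.~5.1), $\mathbf H$ is the
stabilizer of a real line in a representation of $\mathbf G$ defined over
$\R$. Now combine Lemma \ref{line} with Propositions \ref{one vector} and
\ref{VAI vol}.
\end{proof}

In the next two examples $G$ and $H$ are unimodular, so that
$\vv(g\cdot z_0)\asymp\|g\cdot v_H\|$ by (\ref{hodge}). The word
nilradical may be read either as the unipotent radical or as the largest
connected nilpotent normal subgroup.

\begin{ex}\label{ex1}
Let $G=\SL(2,\R)\ltimes\R^2$ and let $H$ be a line in the nilradical
$\R^2$. The orbit of $v_H$ is $\R^2\setminus\{0\}$, and VAI fails.
\end{ex}

\begin{ex}\label{ex2}
Let $G=\SL(2,\R)\times\R$, with $\R$ regarded as a unipotent group, and
let
$H=\{(\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right),t)\mid
t\in\R\}$. Then $H$ is its own nilradical and is not contained in the
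nilradical of $G$. The central component of $g\cdot v_H$ is a non-zero
constant, and VAI holds.
\end{ex}

\section{Homogeneous spaces of reductive groups}\label{S:red}

In this section we prove Theorem \ref{thm red}. Thus $G$ is connected and
real reductive in the sense of \cite{W}, that is, a finite cover of an
open subgroup of the real points of a reductive algebraic group in
$\GL(\ell,\C)$. We regard the elements of $\gf$ as matrices.

Let $\gf=\kf\oplus\pf$ be a Cartan decomposition with involution $\theta$
and maximal compact subgroup $K$. We may assume that the inner product is
$-\kappa(\theta X,Y)$ for an invariant symmetric form $\kappa$ with
$\kf\perp\pf$. Then $K$ acts on $\bigwedge\gf$ by isometries, $\pf$ acts by
symmetric operators, and
\begin{equation}\label{kappa}
\|Y\|^2=2\|Y_\pf\|^2-\kappa(Y,Y)\qquad(Y\in\gf).
\end{equation}
Since $\det\Ad(g)=1$, the isometry $v\mapsto\iota(v)\Omega$ is
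equivariant, and we can work with $v_H$ in place of $\omega_Z$.

\subsection{Arbitrary closed subgroups}

\begin{lemma}\label{unstable}
We have $0\in\overline{G\cdot v_H}$ if and only if some non-zero ideal of
$\hf$ consists of nilpotent elements.
\end{lemma}

\begin{proof}
Let $A\in\gf$ with $\ad A$ diagonalizable over $\R$. Let $\gf_0$ be the
kernel of $\ad A$ and $\gf_+$ the sum of its positive eigenspaces. Suppose
that
\begin{equation}\label{parabolic}
\hf\subset\gf_0+\gf_+ .
\end{equation}
On $\gf_0+\gf_+$ the operators $e^{-t\ad A}$ converge for $t\to\infty$ to
the projection onto $\gf_0$. Hence $\exp(-tA)\cdot v_H\to0$ if and only if
$\hf\cap\gf_+\ne0$. Note that $\hf\cap\gf_+$ is an ideal of $\hf$ which
consists of nilpotent elements.

We apply two results to the adjoint group of $\gf$. By Kempf (\cite{Ke},
Cor.~3.5 and Thm.~4.2), a real vector with $0$ in the closure of its orbit
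is driven to $0$ by a cocharacter defined over $\R$, whose associated
parabolic subgroup contains the stabilizer of the vector. If
$0\in\overline{G\cdot v_H}$, then, as $H^0$ fixes $v_H$, this provides $A$
with (\ref{parabolic}) and $\exp(-tA)\cdot v_H\to0$.

By Borel and Tits (\cite{BT}, Prop.~3.1), a unipotent $\R$-subgroup lies
in the unipotent radical of a parabolic $\R$-subgroup which contains its
normalizer. If $\hf$ has a non-zero ideal of nilpotent elements, this
provides $A$ with (\ref{parabolic}) and $\hf\cap\gf_+\neq0$.
\end{proof}

In order to use Lemma \ref{loop} we must make $\Ad(g)X$ small without
making $g\cdot v_H$ large. This is possible thanks to the convexity of
norm functions, which is familiar from \cite{KN}.

\begin{lemma}\label{convex}
Let $v\in\bigwedge\gf$ be fixed by $\exp(\R X)$. For every $g\in G$ there
exists $g'\in G$ with $\|g'\cdot v\|\le\|v\|$ and
$\|\Ad(g')X\|\le\|\Ad(g)X\|$.
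\end{lemma}

\begin{proof}
The Riemannian symmetric space $G/K$ is complete, simply connected and of
non-positive curvature. Define $\phi(g^{-1}K)=\|g\cdot v\|^2$. Along a
geodesic $t\mapsto g^{-1}\exp(-tP)K$, where $P\in\pf$, this function is a
sum of real exponentials with non-negative coefficients, and hence it is
convex. It is also invariant under $\exp(\R X)$.

The set $\{\phi\le\|v\|^2\}$ is therefore non-empty, closed, convex and
$\exp(\R X)$-invariant. The nearest point projection $\pr$ onto it
commutes with $\exp(\R X)$ and does not increase distances (\cite{BH},
Prop.~II.2.4). Choose $g'$ with $g'^{-1}K=\pr(g^{-1}K)$. The curve
$t\mapsto\exp(tX)g^{-1}K$ has speed $\|(\Ad(g)X)_\pf\|$, and $\pr$ maps it
to the corresponding curve for $g'$. Hence
$\|(\Ad(g')X)_\pf\|\le\|(\Ad(g)X)_\pf\|$. Now apply (\ref{kappa}) and the
invariance of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm red}(1)]
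The two conditions imply VAI by Lemma \ref{unstable} and Propositions
\ref{one vector} and \ref{VAI vol}. Conversely, assume VAI. Then
$0\notin\overline{G\cdot v_H}$ by Theorem \ref{main}, and Lemma
\ref{unstable} gives the condition on ideals. Let $X\notin\hf$ with
$\exp X\in H$ and $\rho(X)<r$. Lemmas \ref{loop} and \ref{convex} show that
$$0<\inf_Z\vv\le C\|v_H\|\,\rho(X).$$
Hence there are no short loops.
\end{proof}

\subsection{Subgroups with finitely many components}

Each $X\in\gf$ has a Jordan decomposition $X=X_s+X_n$ in $\gf$. The
nilpotent elements of $\gf$ are the nilpotent matrices in $\gf$, and the
elliptic elements are the semisimple matrices with imaginary spectrum.

\begin{lemma}\label{spectral}
For a sequence in $\gf$ we have $\rho(X_k)\to0$ if and only if the
eigenvalues of $X_k$ tend to $0$.
\end{lemma}

\begin{proof}
The implication `only if' is clear. The Jacobson--Morozov theorem, applied
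in the centralizer of $X_s$, shows that $X_s\in\overline{\Ad(G)X}$. Hence
$\rho(X)\le\rho(X_s)$. Finally, $X_s$ is conjugate into one of finitely
many Cartan subalgebras, and on each of these the spectral radius is a
norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm red}(2)]
The covering $G/H^0\to G/H$ is finite, and so the two volume functions are
comparable. We may thus assume that $H$ is connected. Let $\zf$ be the
center of $\hf$. We use part (1) in both directions.

Assume VAI. The ideal $[\hf,\operatorname{rad}\hf]$ acts nilpotently in
every finite dimensional representation of $\hf$. It is therefore zero,
and $\hf$ is reductive. Let $X=E+N\in\zf$ with $E$ elliptic, $N$ nilpotent
and $[E,N]=0$. The closure of $\exp(\R E)$ is a torus which centralizes
$N$. We can choose $t_k\to\infty$ and $E_k\to0$ in the Lie algebra of this
torus with $\exp(t_kE)=\exp(E_k)$. Then $W_k=E_k+t_kN$ satisfies
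$$\exp W_k=\exp(t_kX)\in H,$$
and $\rho(W_k)\to0$ by Lemma \ref{spectral}. As there are no short loops,
$W_k\in\hf$ for large $k$. Hence $N=\lim W_k/t_k$ belongs to $\hf$. Being
a polynomial in $X$, it is central in $\hf$. Thus $\R N$ is an ideal, and
$N=0$.

Conversely, assume the condition on $\hf$. An ideal which consists of
nilpotent elements is solvable, hence contained in $\zf$, and hence zero.
It remains to exclude short loops.

Write $H=SJ$, where $S$ is the analytic subgroup of $[\hf,\hf]$ and
$J=\exp\zf$ is the identity component of the center of $H$. Let
$\C^\ell=\bigoplus_iV_i$ be the decomposition into joint generalized
eigenspaces of $\zf$, with eigenvalues $\lambda_i:\zf\to\C$. The $V_i$ are
$H$-stable, and their determinants define a homomorphism $\chi$ from $H$
to a product of copies of $\C^\times$. It is trivial on $S$, and
$$\chi(\exp Y)=\big(e^{\lambda_i(Y)\dim V_i}\big)_i\qquad(Y\in\zf).$$
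By assumption the subspace
$\zf_0=\bigcap_i\ker\operatorname{Re}\lambda_i$ consists of elliptic
elements, so that $\exp\zf_0$ is relatively compact. On a complement of
$\zf_0$ in $\zf$ the map $(\operatorname{Re}\lambda_i)_i$ is injective.
Hence $\chi|_J$ is proper. Its differential is injective, since an element
of the kernel is both elliptic and nilpotent. Hence $F=J\cap\ker\chi$ is
finite, say of order $q$.

Suppose there are $X_k\notin\hf$ with $\rho(X_k)\to0$ and
$\exp X_k=s_kj_k\in SJ$. The eigenvalues of $\exp X_k$ tend to $1$, and so
$\chi(j_k)\to1$. After passing to a subsequence we have $j_k=j\exp Y_k$
with $j\in F$ and $Y_k\to0$ in $\zf$. Since $\Ad(\exp X_k)$ fixes $Y_k$,
it follows from (\ref{log}) that $[X_k,Y_k]=0$ for large $k$. Hence the
eigenvalues of $W_k=q(X_k-Y_k)$ tend to zero, and
$$\exp W_k=(s_kj)^q=s_k^q\in S.$$
The semisimple matrix Lie algebra $[\hf,\hf]$ is algebraic (\cite{Bo},
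Cor.~7.9). By Chevalley's theorem and Lemma \ref{line}, $G/S$ has no short
loops. Thus $W_k\in[\hf,\hf]$ for large $k$, which contradicts
$X_k\notin\hf$.
\end{proof}

\begin{rmk}\label{correction}
If $\hf$ is algebraic, then $\zf$ contains the nilpotent parts of its
elements. The condition in (2) then says that $\hf$ is reductive in $\gf$,
and we recover the theorem of \cite{KSS} as quoted in the introduction. In
general the condition is weaker. It is satisfied by
$$H=\exp\R\begin{pmatrix}1&1&0\\0&1&0\\0&0&-2\end{pmatrix}
\subset\SL(3,\R)$$
and by
$$H=\exp\R\begin{pmatrix}1&1\\0&1\end{pmatrix}\subset\GL(2,\R)^0 .$$
These spaces have VAI without being of reductive type, so that
Proposition~7.1 of \cite{KSS} requires an algebraicity assumption. In the
second space, which is that of Example \ref{ex2}, VAI can also be seen
directly, because $\SL(2,\R)$ acts simply transitively. Here $\Ad(H)$ is
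algebraic. When $G$ has non-compact center, the algebraicity in
Theorem~1.2 of \cite{KSS} must therefore be understood as a condition on
$\hf$ and not only on $\Ad(H)$.
\end{rmk}

\section{VAI can be a Diophantine condition}\label{S:dioph}

For the proof of Theorem \ref{thm dioph} we need a way to multiply a
volume function by the norm of an orbit.

\begin{lemma}\label{twist}
Let $Z_1=G_1/H_1$ be unimodular with volume function $\vv_1$. Let $V$ be a
finite dimensional real representation of $G_1$, and let $0\ne\xi\in V^*$
be fixed by $H_1$. Put $G=V\rtimes G_1$ and $H=\ker\xi\rtimes H_1$. Then
$G/H\simeq Z_1\times\R$ is unimodular, and
$$\vv(gH_1,s)\asymp\|g\cdot\xi\|\,\vv_1(gH_1)\qquad(g\in G_1,\ s\in\R).$$
\end{lemma}

\begin{proof}
Let $G_1$ act on the first factor of $Z_1\times\R$, and let $v\in V$ act by
$(gH_1,s)\mapsto(gH_1,s+(g\cdot\xi)(v))$. This defines a transitive action
of $G$ with stabilizer $H$, which preserves the product measure. Let $D$
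be a ball in $G_1$ and $D_V$ the unit ball of $V$. Then $DD_V$ is a compact
neighborhood of $\1$ in $G$, and $DD_V\cdot(gH_1,s)$ is the product of
$DgH_1\subset Z_1$ with an interval of length $2\|g\cdot\xi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dioph}]
Let $G_1$ be the connected solvable group of all transformations
$$g:(w_1,w_2,y)\mapsto(at_1w_1+b_1,\ at_2w_2+b_2,\ a^{-1}y+c)$$
of $\C^2\times\R$, where $a>0$, $t_j,b_j\in\C$, $|t_j|=1$ and $c\in\R$.
Let $X_j\in\gf_1$ generate the rotations $t_j=e^{2\pi is}$, let $T$ be the
torus of all rotations, and let $N$ generate the translations of $y$. We
have $\det\Ad(g)=a^3$ and
$$\Ad(g)X_j=X_j-2\pi ib_je_j,\qquad\Ad(g)N=a^{-1}N,$$
where $e_1,e_2$ is the standard basis of $\C^2\subset\gf_1$. For the
standard inner product the images of $X_1,X_2,N$ are mutually orthogonal,
and
$$\|\Ad(g)X_j\|\asymp R_j:=1+|b_j|.$$

Fix $\alpha\ne0$. Put $Y=X_1+\alpha X_2+N$ and $H_1=\exp(\R Y)$. This
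subgroup is closed, and $G_1/H_1$ is unimodular. The bracket of $Y$ with
the generator of the dilations is $\pm N$, and $\ad Y$ is invertible on
$\C^2$. Hence the normalizer of $\R Y$ in $\gf_1$ is spanned by
$X_1,X_2,N$, and its analytic subgroup is the direct product
$T\times H_1$. It follows that the family $\Lc$ of $G_1/H_1$ consists of
the groups $S\times H_1$, where $S$ is a subtorus of $T$. With the
normalization $v_{H_1}=Y$, the corresponding vectors are
$\pm\iota(u\wedge Y)\Omega$, where
$$u=1,\qquad u=X_1\wedge X_2,\qquad\text{or}\qquad u=qX_1+mX_2$$
with coprime $q,m\in\Z$. In the last case
$$u\wedge Y=(q\alpha-m)X_1\wedge X_2+qX_1\wedge N+mX_2\wedge N .$$

For $j=1,2$ let $W_j$ be the real span of the functions $1$,
$\operatorname{Re}w$, $\operatorname{Im}w$ and $|w|^2$ on $\C$, with the
action $(g\cdot f)(w)=a^2f\big((w-b_j)/(at_j)\big)$ of $G_1$. The vector
$\xi_j=|w|^2-1$ is fixed by $H_1$, and $g\cdot\xi_j=|w-b_j|^2-a^2$. Hence
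$$\|g\cdot\xi_j\|\asymp P_j:=1+|b_j|+\big||b_j|^2-a^2\big| .$$
We define $G$ and $H_\alpha$ by Lemma \ref{twist}, with
$V^*=W_1\otimes W_2$ and $\xi=\xi_1\otimes\xi_2$. The Lie algebra
$\ker\xi+\R Y$ of $H_\alpha$ has the required form. By that lemma,
Theorem \ref{main} and (\ref{hodge}), the volume function of $G/H_\alpha$
is comparable to the infimum of the functions
\begin{align*}
F'&=a^{-3}P_1P_2\,(R_1+R_2+a^{-1}),\\
F''&=a^{-4}P_1P_2R_1R_2,\\
F_{q,m}&=a^{-3}P_1P_2\,\big(|q\alpha-m|R_1R_2+a^{-1}(|q|R_1+|m|R_2)\big).
\end{align*}

By treating the cases $|b_j|\ge a/2$ and $|b_j|<a/2$ separately we see
that $P_j\gtrsim a$ and $P_jR_j\gtrsim a^2$. Hence $F'\gtrsim1$,
$F''\gtrsim1$, and
\begin{equation}\label{Fqm}
F_{q,m}\gtrsim a|q\alpha-m|+a^{-1}(|q|+|m|),
\end{equation}
uniformly in $q$ and $m$. On the set where $|b_1|=|b_2|=a\ge1$ we have
$P_j=R_j=1+a$, and there the two sides of (\ref{Fqm}) are comparable.

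If $\alpha$ is badly approximable, the product of the two terms on the
right of (\ref{Fqm}) has a positive lower bound. Then so does their sum,
and VAI holds. Otherwise there exist, for each $0<\eta<1$, coprime
integers $q\ge1$ and $m$ with $q|q\alpha-m|\le\eta^2$. For $a=q/\eta$ the
right side of (\ref{Fqm}) is then at most $(3+|\alpha|)\eta$, and VAI
fails.
\end{proof}

\subsection{Final remarks}

\par{\bf 1.}
Theorem \ref{main} also gives the rate of decay, or of growth, of smooth
vectors. By Lemma \ref{sobolev}, every $f\in L^p(Z)^\infty$ satisfies
$$f(g\cdot z_0)=o\Big(\sup_{L\in\Lc}\|g\cdot\omega_L\|^{-1/p}\Big)
\qquad(g\cdot z_0\to\infty).$$
The factor $\vv(z)^{-1}$ in that lemma is optimal at every point. Indeed,
let $f_z$ be the convolution of the characteristic function of $Bz$ with
the function $\psi$ of Section \ref{S:weight}. Then $f_z(z)=1$ and
$\|uf_z\|_p\le C_u\vv(z)^{1/p}$ for all $u\in\mathcal U(\gf)$.

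\par{\bf 2.}
One should not expect a simpler criterion than that of Theorem
\ref{thm alg} for algebraic pairs. Apply Lemma \ref{twist} with
$H_1=\{\1\}$ to a unimodular algebraic group $G_1$ and any non-zero vector
$\xi$ in an algebraic representation. The resulting algebraic space has
VAI if and only if $0\notin\overline{G_1\cdot\xi}$. Thus the problem of
deciding VAI contains that of deciding whether a vector is unstable.

\end{document}
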